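\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\trans}{{\mathsf T}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\core}{core}

\title{A Simpler FPT Isomorphism Test for $F$-Free Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 We give a short proof of the theorem of [Neuen 2026] that isomorphism of $F$-free tournaments is fixed-parameter tractable in the size $k$ of $F$.
 The proof also improves the running time from $2^{2^{O(k^2)}} \cdot n^{O(1)}$ to $2^{2^{O(k)}} \cdot n^{O(1)}$.

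 Our algorithm splits a tournament according to the distances between the columns of one integer matrix, and recurses on the parts.
 It needs neither the Weisfeiler-Leman algorithm nor the subroutine for tournaments of bounded twin-width on which the original proof rests.
\end{abstract}

\section{Introduction}

The best known bound for testing isomorphism of $n$-vertex tournaments is $n^{O(\log n)}$, and was obtained by Babai and Luks \cite{BabaiL83} in 1983.
In recent years, faster algorithms have been found for several restricted classes.
Arvind, Ponomarenko and Ryabov \cite{ArvindPR25} gave an FPT algorithm for arc-colored tournaments in which the color classes of small degree form a strongly connected spanning subgraph.
Grohe and Neuen \cite{GroheN26} extended their method to tournaments of bounded twin-width.
Ra{\ss}mann and Schweitzer \cite{RassmannS26} obtained polynomial-time algorithms for bounded VC dimension and for bounded chromatic number.

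Neuen \cite{Neuen26} then covered every hereditary class that omits at least one tournament.
Call a tournament \emph{$F$-free} if none of its subtournaments is isomorphic to $F$.
Neuen proved that isomorphism of $F$-free tournaments can be tested in time $2^{2^{O(k^2)}} \cdot n^{O(1)}$, where $k$ is the number of vertices of $F$.
In this paper we give a simpler proof, which also yields a better bound.

\begin{theorem}
 \label{thm:main}
 For $k$-vertex tournaments $F$, isomorphism of $F$-free tournaments on $n$ vertices can be decided in time $2^{2^{O(k)}} \cdot n^{O(1)}$.
\end{theorem}

The algorithm computes the set of all isomorphisms, and it does not have to know $F$ or $k$.
Apart from textbook material, the proof uses only the Feit-Thompson Theorem and two algorithms of Babai and Luks, all of which the original proof relies on as well.

Our starting point is the main idea of \cite{Neuen26}.
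A certain matrix $M$ associated with an $F$-free tournament has a very large eigenvalue, and so the corresponding eigenspace has bounded dimension.
After projecting the vertices to this space, one can apply a packing argument of Evdokimov and Ponomarenko \cite{EvdokimovP97}.
Neuen applies it at every scale, beginning with the closest pairs of points.
To avoid computing with eigenvectors, he reduces to tournaments that are homogeneous with respect to the $2$-dimensional Weisfeiler-Leman algorithm, and uses coherent algebras to show that the Weisfeiler-Leman colors determine the distances.
A separate induction deals with vertices that are projected to the same point.
The result is a hierarchy of partitions, which is passed to the group-theoretic algorithm of \cite[Lemma~4.1]{GroheN26}.

We use only the \emph{largest} scale, that is, the least distance $\delta$ at which the point set becomes connected.
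This distance is at least a $1/n$ fraction of the diameter, so a rough approximation of the projection is good enough.
We simply represent the vertices by the columns of the integer matrix $M^t$, where $t = O(\log n)$.
Joining points at distance less than $\delta$ splits the tournament into at least two parts, and every vertex is within distance $\delta$ of a bounded number of parts.
Each part is again $F$-free and is split using its own matrix.
This works for every $F$-free tournament, so homogeneity, coherent algebras and coinciding points play no role.

To combine the results for the parts, we add each part to the tournament as a new vertex.
What remains is a local-to-global statement that mentions neither partitions nor degrees (Lemma~\ref{lem:local-global}).
We prove it directly, using the wreath product construction of \cite{ArvindPR25}.
Finally, we find the large eigenvalue by a greedy embedding of $F$ instead of counting homomorphisms.
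This is where the better running time comes from.

\section{Preliminaries}

\subsection{Basics}

Unless stated otherwise, graphs are finite, directed and without loops.
In a \emph{tournament}, any two distinct vertices are joined by exactly one edge.
The subtournament of $T$ induced by $X \subseteq V(T)$ is $T[X]$.
We write $\Iso(G_1,G_2)$ for the set of isomorphisms from $G_1$ to $G_2$, and $\Aut(G)$ for $\Iso(G,G)$.
A construction on tournaments is \emph{invariant} if every isomorphism from $T_1$ to $T_2$ maps the object constructed for $T_1$ to the one constructed for $T_2$.

\subsection{Linear Algebra}

The Euclidean norm on $\RR^V$ is $\|\cdot\|$, the standard basis vectors are $e_v$, and $\one_Y$ is the indicator vector of $Y \subseteq V$.
For a real square matrix $B$, the matrix $B^\trans B$ has an orthonormal basis of eigenvectors.
Its eigenvalues are non-negative, and their sum is the sum of the squares of the entries of $B$.
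If $\lambda$ is the largest of them, then every vector $x$ satisfies
\begin{equation}
 \label{eq:norm}
 \|Bx\|^2 \leq \lambda\|x\|^2 \qquad\text{and}\qquad \|B^\trans x\|^2 \leq \lambda\|x\|^2.
\end{equation}

\subsection{Group Theory}

A set of bijections from $V_1$ to $V_2$ is a \emph{coset} if it is empty or has the form $\theta\Gamma = \{\theta \circ \gamma \mid \gamma \in \Gamma\}$ for a group $\Gamma \leq \Sym(V_1)$.
For example, $\Iso(G_1,G_2)$ is a coset.
A non-empty coset is stored as the map $\theta$ together with generators of $\Gamma$.
Any generating set can be reduced to $O(|V_1|^2)$ elements in polynomial time (see \cite{Seress03}), and we do so after every step.

An automorphism of order two would reverse some edge of a tournament, so automorphism groups of tournaments have odd order.
Groups of odd order are solvable \cite{FeitT63}.
The first of the following two theorems therefore applies to all of them.

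\begin{theorem}[{\cite[Corollary 3.6]{BabaiL83}}]
 \label{thm:solvable}
 Given vertex-colored graphs $G_1,G_2$ and a coset $\theta\Gamma$ of bijections from $V(G_1)$ to $V(G_2)$ with $\Gamma$ solvable, the coset $\theta\Gamma \cap \Iso(G_1,G_2)$ can be computed in polynomial time.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{BabaiL83}}]
 \label{thm:quasipoly}
 Given tournaments $T_1,T_2$ with at most $n$ vertices, $\Iso(T_1,T_2)$ can be computed in time $n^{O(\log n)}$.
\end{theorem}

\section{Main Structural Lemma}

This section describes how a tournament is split.
Let
\[D(k) \coloneqq 5^{2 \cdot 32^k}.\]

\begin{lemma}
 \label{lem:structure}
 Given a tournament $T$ with $n \geq 2$ vertices, one can compute in polynomial time an invariant partition $\CQ_T$ of $V(T)$ into at least two parts, and an invariant connected undirected graph $H_T$ on $V(T)$, with the following property.
 If $T$ is $F$-free for some $k$-vertex tournament $F$, then for every $v \in V(T)$ the set
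 \[N_T(v) \coloneqq \{Q \in \CQ_T \mid Q \text{ contains $v$ or a neighbor of $v$ in $H_T$}\}\]
 has at most $D(k)$ elements.
\end{lemma}

For the rest of the section, fix a tournament $T$ on a vertex set $V$ of size $n \geq 2$.
Define $B \in \RR^{V \times V}$ by $B_{v,w} \coloneqq 1$ if $(v,w) \in E(T)$, and $B_{v,w} \coloneqq -1$ otherwise.
Let $M \coloneqq B^\trans B$, and let $\lambda$ be the largest eigenvalue of $M$.
The eigenvalues of $M$ sum to $n^2$, so $\lambda \geq n$.

\subsection{The Largest Eigenvalue}

\begin{observation}
 \label{obs:eigenvector}
 There is a unit vector $x$ with $Mx = \lambda x$ and $\sum_{v \in V} x_v = 0$.
\end{observation}

\begin{proof}
 The matrix $S \coloneqq B + I$ is skew-symmetric, and $M = (-S-I)(S-I) = I - S^2$.
 Let $y$ be an eigenvector of $M$ for $\lambda$.
 Then $S^2y = (1-\lambda)y \neq 0$, so $Sy \neq 0$.
 Moreover, $MSy = SMy = \lambda Sy$ and $y^\trans Sy = 0$.
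 Hence the eigenspace of $\lambda$ has dimension at least two, and it contains a unit vector orthogonal to $\one_V$.
\end{proof}

The next lemma is the only place where the excluded tournament matters.
It is a quantitative form of the fact that quasi-random tournaments contain every small tournament \cite{ChungG91,KalyanasundaramS13}, and its proof is the greedy embedding argument of Erd\H{o}s and Hajnal \cite{ErdosH89}.

\begin{lemma}
 \label{lem:eigenvalue}
 If $T$ is $F$-free for some $k$-vertex tournament $F$, then $\lambda \geq n^2/32^k$.
\end{lemma}

\begin{proof}
 Let $\emptyset \neq Y \subseteq V$.
 A vertex $v$ with fewer than $|Y|/4$ out-neighbors in $Y$ satisfies $(B\one_Y)_v < -|Y|/2$.
 Since $\|B\one_Y\|^2 \leq \lambda|Y|$ by \eqref{eq:norm}, there are at most $4\lambda/|Y|$ such vertices.
 Using $B^\trans$, we get the same bound for in-neighbors.

 Now suppose that $\lambda < n^2/32^k$, and let $s \coloneqq n/4^{k-1}$.
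 Since $k \leq 2^k$, we have $4k\lambda < s^2$.
 Let $V(F) = \{1,\dots,k\}$.
 We choose images $v_1,\dots,v_k$ for the vertices of $F$ one at a time from candidate sets $X_1,\dots,X_k$, which initially all equal $V$.
 We ensure that, before step $i$,
 \[|X_j| \geq n/4^{i-1} \geq s \qquad\text{for all } j \geq i.\]

 Consider step $i$.
 For $v \in V$ and $j > i$, let $X_j(v)$ be the set of out-neighbors of $v$ in $X_j$ if $(i,j) \in E(F)$, and the set of in-neighbors of $v$ in $X_j$ otherwise.
 By the first paragraph, at most $k \cdot 4\lambda/s < s$ vertices $v$ satisfy $|X_j(v)| < |X_j|/4$ for some $j > i$.
 So we can pick $v_i \in X_i$ that is not one of them.
 We then replace $X_j$ by $X_j(v_i)$ for all $j > i$.

 For $i < j$, the vertex $v_j$ is a neighbor of $v_i$ in the direction prescribed by $F$.
 Hence $v_1,\dots,v_k$ are distinct and induce a copy of $F$, a contradiction.
\end{proof}

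\subsection{Proof of Main Structural Lemma}

The partition defined below is the top level of the single-linkage clustering of the columns of a power of $M$.
The volume argument at the end is the one used in \cite{EvdokimovP97,Neuen26}.

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
 Let $t$ be the least integer with $2^t \geq 4n^2$, and let
 \[p_v \coloneqq M^te_v \qquad\text{for } v \in V.\]
 Let $\delta \geq 0$ be minimal such that joining all distinct $v,w$ with $\|p_v - p_w\| \leq \delta$ gives a connected graph on $V$.
 This graph is $H_T$.
 Let $\CQ_T$ be the partition into the connected components of the graph that joins only the pairs with $\|p_v - p_w\| < \delta$.
 The squared distances $\|p_v - p_w\|^2$ are integers with $O(\log^2 n)$ bits, and they are preserved by isomorphisms.
 So $H_T$ and $\CQ_T$ are invariant and computable in polynomial time.

 We first bound $\delta$ from below.
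 Take $x$ from Observation~\ref{obs:eigenvector} and any $w \in V$.
 Then
 \[\lambda^t x = M^t x = \sum_{v \in V} x_vp_v = \sum_{v \in V} x_v(p_v - p_w).\]
 Here $|x_v| \leq 1$, and $\|p_v - p_w\| \leq n\delta$ because $H_T$ is connected.
 Taking norms gives
 \begin{equation}
  \label{eq:delta}
  \lambda^t \leq n^2\delta.
 \end{equation}
 In particular, $\delta > 0$, and so the minimality of $\delta$ implies $|\CQ_T| \geq 2$.

 Now suppose that $T$ is $F$-free, where $F$ has $k$ vertices.
 Let $U$ be the span of the eigenvectors of $M$ with eigenvalue greater than $\lambda/2$.
 As the eigenvalues sum to $n^2$, Lemma~\ref{lem:eigenvalue} gives
 \[\dim U \leq 2n^2/\lambda \leq 2 \cdot 32^k.\]
 Let $q_v$ be the orthogonal projection of $p_v$ to $U$.
 All eigenvalues of $M$ on $U^\perp$ lie in $[0,\lambda/2]$, so by \eqref{eq:delta},
 \begin{equation}
  \label{eq:error}
  \|p_v - q_v\| \leq (\lambda/2)^t \leq \frac{\lambda^t}{4n^2} \leq \frac{\delta}{4}.
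 \end{equation}

 Fix $v \in V$, and let $\ell \coloneqq |N_T(v)|$.
 Choose vertices $w_1,\dots,w_\ell$, one from each part in $N_T(v)$, such that $\|p_{w_i} - p_v\| \leq \delta$.
 Projections do not increase distances, so $\|q_{w_i} - q_v\| \leq \delta$.
 For $i \neq j$, the vertices $w_i$ and $w_j$ lie in different parts.
 Thus $\|p_{w_i} - p_{w_j}\| \geq \delta$, and $\|q_{w_i} - q_{w_j}\| \geq \delta/2$ by \eqref{eq:error}.
 So the open balls in $U$ of radius $\delta/4$ around the points $q_{w_i}$ are disjoint, and they lie in the ball of radius $5\delta/4$ around $q_v$.
 Comparing volumes gives $\ell \leq 5^{\dim U} \leq D(k)$.
\end{proof}

\section{Isomorphism Tests for Hereditary Classes}

We now turn Lemma~\ref{lem:structure} into an algorithm.
A \emph{linked tournament} is a pair $L = (T,N)$, where $T$ is a tournament and $N$ assigns a non-empty set $N(u) \subseteq V(T)$ to each vertex $u$.
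We require that every vertex can be reached from every other one by repeatedly moving from a vertex $u$ to a member of $N(u)$.
The tournaments $T[N(u)]$ are the \emph{local tournaments} of $L$.
An \emph{isomorphism} from $(T_1,N_1)$ to $(T_2,N_2)$ is a map $\varphi \in \Iso(T_1,T_2)$ such that $\varphi(N_1(u)) = N_2(\varphi(u))$ for all $u \in V(T_1)$.

The following lemma grows isomorphisms layer by layer, in the manner of Luks \cite{Luks82}.
The group used in each step is a version of the wreath product from \cite[Section~3]{ArvindPR25}.

\begin{lemma}
 \label{lem:local-global}
 Suppose we are given linked tournaments $L_1 = (T_1,N_1)$ and $L_2 = (T_2,N_2)$, together with $\Iso(R,R')$ for all $R,R'$ among the local tournaments of $L_1$ and $L_2$.
 Then $\Iso(L_1,L_2)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
 For $j \in \{1,2\}$ and $W_j \subseteq V(T_j)$, let $W_j^+ \coloneqq W_j \cup \bigcup_{u \in W_j} N_j(u)$.
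 For a coset $C \subseteq \Iso(T_1[W_1],T_2[W_2])$, let $C^+$ be the set of all $\varphi \in \Iso(T_1[W_1^+],T_2[W_2^+])$ such that
 \[\varphi|_{W_1} \in C \qquad\text{and}\qquad \varphi(N_1(u)) = N_2(\varphi(u)) \text{ for all } u \in W_1.\]

 \begin{claim}
  \label{claim:extend}
  The set $C^+$ is a coset and can be computed from $C$ in polynomial time.
 \end{claim}

 \begin{proof}
  If $C$ is empty, then so is $C^+$.
  Otherwise its group has odd order, being a subgroup of $\Aut(T_1[W_1])$.
  Color each vertex of $W_1$ and $W_2$ by the isomorphism type of its local tournament.
  Only color-preserving members of $C$ can extend to members of $C^+$, and we discard all others using Theorem~\ref{thm:solvable}.
  If none remain, then $C^+ = \emptyset$.
  So let $C = \theta\Gamma$, where $\theta$ and all elements of $\Gamma$ preserve colors.

  The sets $N_j(u)$ may overlap, and so we work with disjoint copies.
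  Let
  \[\Omega_j \coloneqq W_j \sqcup \{(u,x) \mid u \in W_j,\ x \in N_j(u)\},\]
  and define a surjection $\rho_j\colon \Omega_j \to W_j^+$ by $\rho_j(u) \coloneqq u$ and $\rho_j(u,x) \coloneqq x$.
  A \emph{lift} of a color-preserving bijection $\pi\colon W_1 \to W_j$ is a bijection $\Omega_1 \to \Omega_j$ of the form
  \[u \mapsto \pi(u), \qquad (u,x) \mapsto (\pi(u),\varphi_u(x)), \qquad\text{where } \varphi_u \in \Iso\big(T_1[N_1(u)],T_j[N_j(\pi(u))]\big).\]
  Every such $\pi$ has a lift, which we can read off from the input.
  The lifts of the elements of $\Gamma$ form a group $\widehat\Gamma$ that maps onto $\Gamma$ with kernel $\prod_{u \in W_1} \Aut(T_1[N_1(u)])$.
  Hence $\widehat\Gamma$ has odd order.
  It is generated by the given generators of the factors of the kernel, together with one lift of each generator of $\Gamma$.
  The lifts of the elements of $C$ form the coset $\widehat\theta\,\widehat\Gamma$, where $\widehat\theta$ is any lift of $\theta$.

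  Let $G_j$ be the graph on $\Omega_j$ in which $(a,b)$ is an edge if $(\rho_j(a),\rho_j(b)) \in E(T_j)$.
  By Theorem~\ref{thm:solvable}, we can compute
  \[\Psi \coloneqq \widehat\theta\,\widehat\Gamma \cap \Iso(G_1,G_2).\]
  Since $T_j$ is a tournament, $a$ and $b$ are non-adjacent in $G_j$ exactly if $\rho_j(a) = \rho_j(b)$.
  So every $\psi \in \Psi$ induces an isomorphism $\varphi$ from $T_1[W_1^+]$ to $T_2[W_2^+]$ via $\varphi \circ \rho_1 = \rho_2 \circ \psi$.
  If $\psi$ is given by $\pi$ and the maps $\varphi_u$, then $\varphi$ agrees with $\pi$ on $W_1$ and with $\varphi_u$ on $N_1(u)$.
  Hence $\varphi \in C^+$.
  Conversely, every $\varphi \in C^+$ is induced by the map $u \mapsto \varphi(u)$, $(u,x) \mapsto (\varphi(u),\varphi(x))$, which lies in $\Psi$.

  Automorphisms of $G_1$ induce permutations of $W_1^+$ in the same way, and taking induced maps respects composition.
  So $C^+$ is a coset, represented by the maps induced by the representative and the generators of $\Psi$.
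 \end{proof}

 We may assume that $T_1$ and $T_2$ have the same number $n$ of vertices.
 Fix $r_1 \in V(T_1)$, and do the following for every $r_2 \in V(T_2)$.
 Start with $W_j = \{r_j\}$ and with $C$ consisting of the map $r_1 \mapsto r_2$.
 Then, for $n$ rounds, replace $(W_1,W_2,C)$ by $(W_1^+,W_2^+,C^+)$.
 By induction, every isomorphism from $L_1$ to $L_2$ with $r_1 \mapsto r_2$ restricts to a member of $C$ at all times.
 After $n-1$ rounds we have $W_j = V(T_j)$, so the last round enforces $\varphi(N_1(u)) = N_2(\varphi(u))$ at every vertex $u$.
 Hence the final coset $C$ consists exactly of the isomorphisms from $L_1$ to $L_2$ with $r_1 \mapsto r_2$.

 If all these cosets are empty, then so is $\Iso(L_1,L_2)$.
 Otherwise, let $\theta_1\Gamma_1,\dots,\theta_s\Gamma_s$ be the non-empty ones.
 Then $\Iso(L_1,L_2) = \theta_1\Gamma$, where $\Gamma$ is generated by the groups $\Gamma_i$ and the permutations $\theta_1^{-1}\theta_i$.
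\end{proof}

Next, we encode the output of Lemma~\ref{lem:structure} as a linked tournament.
For this we need a tournament on the parts, which we obtain by the familiar majority rule (see, e.g., \cite{Schweitzer17,RassmannS26}).
To rule out ties, we first shrink each part to a set of odd size.
If $X \subseteq V(T)$ is non-empty and has even size, then the average out-degree $(|X|-1)/2$ of $T[X]$ is not an integer.
So the vertices of maximum out-degree in $T[X]$ form a non-empty proper subset of $X$.
We replace $X$ by this subset until its size is odd, and call the result $\core(X)$.

For a tournament $T$ with at least two vertices, let $T^*$ be the tournament on $V(T) \sqcup \CQ_T$ with the following edges:
\begin{itemize}
 \item all edges of $T$;
 \item all pairs $(v,Q)$ with $v \in V(T)$ and $Q \in \CQ_T$;
 \item all pairs $(Q,Q')$ of distinct parts such that $T$ has more edges from $\core(Q)$ to $\core(Q')$ than from $\core(Q')$ to $\core(Q)$.
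\end{itemize}
This is a tournament because the number of edges between two cores is odd.
Let $L_T \coloneqq (T^*,N)$, where
\[N(v) \coloneqq N_T(v) \subseteq \CQ_T \quad\text{for } v \in V(T), \qquad N(Q) \coloneqq Q \subseteq V(T) \quad\text{for } Q \in \CQ_T.\]

\begin{observation}
 \label{obs:linked}
 The pair $L_T$ is a linked tournament and can be computed in polynomial time.
 For tournaments $T_1,T_2$ with at least two vertices, $\Iso(T_1,T_2)$ consists of the restrictions to $V(T_1)$ of the members of $\Iso(L_{T_1},L_{T_2})$.
\end{observation}

\begin{proof}
 One can move between a part and each of its vertices in both directions.
 If $v$ and $w$ are adjacent in $H_T$, one can move from $v$ to the part containing $w$, and from there to $w$.
 Since $H_T$ is connected, $L_T$ is a linked tournament.
 All steps of the construction take polynomial time and are invariant.
 So every isomorphism from $T_1$ to $T_2$ extends to one from $L_{T_1}$ to $L_{T_2}$.
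 Conversely, $V(T)$ is the set of those vertices $u$ of $T^*$ that have an edge to a member of $N(u)$.
 Thus every isomorphism from $L_{T_1}$ to $L_{T_2}$ maps $V(T_1)$ onto $V(T_2)$.
\end{proof}

We can now prove Theorem~\ref{thm:main} in the following stronger form.

\begin{theorem}
 \label{thm:algorithm}
 There is an algorithm that computes $\Iso(T_1,T_2)$ for any two tournaments $T_1,T_2$ with at most $n$ vertices.
 If $T_1$ is $F$-free for some $k$-vertex tournament $F$, then it runs in time $2^{2^{O(k)}} \cdot n^{O(1)}$.
\end{theorem}

\begin{proof}
 Define the \emph{pieces} of $T_j$ recursively.
 The tournament $T_j$ is a piece, and if $R$ is a piece with at least two vertices, then $R[Q]$ is a piece for every $Q \in \CQ_R$.
 The pieces form a tree with at most $n$ leaves in which every inner node has at least two children.
 So $T_j$ has fewer than $2n$ pieces, and we compute them in polynomial time.

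 Let $D_j$ be the maximum of $|N_R(v)|$ over all pieces $R$ of $T_j$ with at least two vertices and all $v \in V(R)$, or $1$ if there is no such piece.
 If $D_1 \neq D_2$, then $\Iso(T_1,T_2) = \emptyset$ by invariance.
 The same holds if $|V(T_1)| \neq |V(T_2)|$.
 Otherwise, let $D \coloneqq D_1 = D_2$.

 We compute $\Iso(R_1,R_2)$ for all pieces $R_1,R_2$ of equal size, taken from either of the two tournaments, in order of increasing size.
 Pieces of size one are trivial.
 For larger pieces, every local tournament of $L_{R_1}$ or $L_{R_2}$ is a smaller piece or has at most $D$ vertices.
 Consider two of these local tournaments.
 If their sizes differ, they are not isomorphic.
 If both have the same size and this is at most $D$, we find their isomorphisms by Theorem~\ref{thm:quasipoly}.
 In the remaining case both are smaller pieces, and we already know their isomorphisms.
 So Lemma~\ref{lem:local-global} gives $\Iso(L_{R_1},L_{R_2})$, and Observation~\ref{obs:linked} gives $\Iso(R_1,R_2)$.
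 In the end we obtain $\Iso(T_1,T_2)$.

 There are $O(n^2)$ pairs of pieces, and each needs $O(n^2)$ applications of Theorem~\ref{thm:quasipoly} and polynomial additional work.
 The total time is therefore $D^{O(\log D)} \cdot n^{O(1)}$.
 If $T_1$ is $F$-free, then so are all its pieces, and $D \leq D(k)$ by Lemma~\ref{lem:structure}.
 Since $\log D(k) = O(32^k)$, the running time is $2^{2^{O(k)}} \cdot n^{O(1)}$.
\end{proof}

If $F$ is part of the input, the algorithm can stop as soon as it finds $D_1 > D(k)$, and report that $T_1$ is not $F$-free.
It then meets the time bound on all inputs, which gives \cite[Theorem~4.3]{Neuen26} with the improved dependence on $k$.

\section*{AI Statement}

The proofs and the text of this paper were produced by an AI system (Claude), starting from \cite{Neuen26}.

\end{document}
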